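\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\So}{\Sigma^{\mathrm{o}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Fr}{Fr}

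\title{\bf Holonomy and skein algebras\\ over an arbitrary ground ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
For $\mathrm{SL}_2$ and generic $q$, Faitg's holonomy map identifies the stated skein algebra of a surface with one boundary edge with the algebra $\cL_{g,n}$ of combinatorial quantization, and the skein algebra with the invariants of $\cL_{g,n}$. Coloring the strands by tilting modules, we prove this for every simple simply connected group and every commutative ground ring. We then treat closed surfaces of genus at least $2$ in the same generality, and show that holonomy identifies their skein algebra with the quantum reduction of $\cL_{g,0}$. For all these surfaces the skein algebra is a free module and a finitely generated algebra. It is Noetherian, or a domain, as soon as the ground ring is. There is no restriction on the order of $q$ or on the characteristic.
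\end{abstract}

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group and let $\Sigma_{g,n}$ be the oriented surface of genus $g$ with $n$ punctures. The $G$-character variety of $\Sigma_{g,n}$ has a topological quantization, the skein algebra, and an algebraic one, due to Alekseev--Grosse--Schomerus \cite{AGS} and Buffenoir--Roche \cite{BR}. The second starts from the surface $\So_{g,n}$ obtained by removing an open disk. It deforms the functions on $G^{2g+n}$ into an algebra $\cL_{g,n}$ on which the quantum group acts. The invariant elements quantize the character variety of $\So_{g,n}$, and the disk is glued back by quantum Hamiltonian reduction.

\smallskip

Faitg \cite{Fai} related the two quantizations by a holonomy map. For $G=\mathrm{SL}_2$ and $q$ not a root of unity, he proved that it is an isomorphism from the stated skein algebra onto $\cL_{g,n}$ \cite[Th.~5.3]{Fai}. With \cite{BFK}, it follows that the skein algebra is the subalgebra of invariants. Other versions of this comparison appear in \cite{Coo,GuJS,Kor,LeS,BH}. Baseilhac--Faitg--Roche \cite{BFR1} extended the isomorphism to every $G$ over $\mathbb{C}(q^{1/D})$, closed surfaces included. Their statement about invariants needs semisimplicity, and it fails for general Hopf algebras. Over the same field they proved that skein algebras are finitely generated and Noetherian, and that those of punctured surfaces are domains. They left open the domain property for closed surfaces, and the finiteness properties of the integral form of $\cL_{g,n}$ in positive genus. At complex roots of unity of odd order, under mild assumptions, $\cL_{g,n}$ is a domain by \cite{BFR2}. For $\mathrm{SL}_2$, freeness and the domain property are known for all surfaces by diagrammatic methods \cite{PrS,BKL}, and there are web bases in rank two \cite{SW}. The closest recent work is discussed in Remark \ref{remDiv}.

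\smallskip

In this paper the ground ring is an arbitrary commutative algebra $R$ over $\bA=\mathbb{Z}[q^{\pm1/D}]$, and $\cS_R(\Sigma)$ is the skein algebra of the category of tilting modules. Our main result (Theorem \ref{main}) says that holonomy gives isomorphisms
\[
\cS^{\mathrm{s}}_R(\Sigma^{\mathrm{o},\bullet}_{g,n})\cong\cL_{g,n}\otimes R,\qquad
\cS_R(\So_{g,n})\cong(\cL_{g,n}\otimes R)^{\inv},\qquad
\cS_R(\Sigma_{g,0})\cong(\cQ_g\otimes R)^{\inv}\quad(g\geq2),
\]
where $\cQ_g$ is the quotient of $\cL_{g,0}$ by the moment map relations. It also says that these skein algebras are free over $R$, finitely generated, Noetherian if $R$ is Noetherian, and domains if $R$ is a domain. The sphere being trivial, the only connected oriented surface of finite type which is left out is the closed torus.

\smallskip

Section \ref{secPrelim} fixes notation. In section \ref{secHol} we state the theorem and prove the first two isomorphisms. This is a short argument with good filtrations, in the spirit of Donkin's work on matrix invariants \cite{Don}. In section \ref{secLead} we degenerate $\cL_{g,n}$ and its invariants to twisted semigroup algebras. We use Caldero's method \cite{Cal}, whose classical counterpart for character varieties of free groups is due to Manon \cite{Man}.

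\smallskip

Section \ref{secClosed} treats closed surfaces and is the heart of the paper. It has three ingredients. The first is a finite equivariant resolution of the counit of $\cL_{0,1}$, constructed in the appendix. For $q=1$ such a statement, and its use to compare invariants, are due to Fargues--Scholze \cite[\S VIII.5]{FS}. The second is a reduction to finite fields. There $q$ is a root of unity, and the quantum Frobenius map relates the moment map to the classical one, as in \cite{GaJS}. The third is a valuation obtained by cutting the surface along a separating curve. Section \ref{secRem} contains a unicity theorem at all roots of unity and records what we can prove for the torus.

\begin{remark}\label{remDiv}
The recent preprint \cite{Div} studies closed surfaces at complex roots of unity. Its \S4.2 compares coends by means of tilting resolutions, which is also the idea of Lemma \ref{density} and of the first part of Theorem \ref{main}. According to its title, it obtains division algebras and a unicity theorem for closed surfaces. Only an excerpt of it was available to us. We therefore claim no priority at the complex parameters treated there, or for generic $q$. What we believe to be new is the theorem over $\bA$, and with it the uniform statement for all orders of $q$ and all characteristics. Our proofs do not use \cite{Div}.
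\end{remark}

\section{Preliminaries}\label{secPrelim}

\subsection{Surfaces}

As in \cite[Fig.~1]{Fai}, we view $\So_{g,n}$ as a rectangle with $m=2g+n$ handles attached to its bottom side. The $2m$ attaching intervals are called \emph{feet} and are numbered from left to right. Each of the $g$ pairs of interlaced handles occupies four consecutive feet. The surface $\Sigma^{\mathrm{o},\bullet}_{g,n}$ is $\So_{g,n}$ minus a boundary point, and the endpoints of tangles lie on the top side of the rectangle. For $n\geq1$ the surface $\Sigma_{g,n}$ is the interior of $\So_{g,n-1}$, so punctured surfaces need no separate treatment.

\subsection{Quantum groups, good filtrations, tilting modules}

Let $P$ be the weight lattice of $G$, $P_+$ the set of dominant weights, $\alpha_i$ the simple roots, $\omega_i$ the fundamental weights and $N$ the number of positive roots. We write $|\lambda|=\langle\lambda,2\rho^\vee\rangle$ and $\lambda^*=-w_0\lambda$. Fix $D$ with $(P,P)\subset\frac1D\mathbb{Z}$. Unadorned tensor products are over $\bA=\mathbb{Z}[q^{\pm1/D}]$.

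Let $U$ be Lusztig's divided power quantum group over $\bA$, with the coproduct of \cite{Lus}, and let $\cO$ be its quantized coordinate algebra. By a $U$-module we always mean an $\cO$-comodule. We write $M^{\inv}$ for the invariants and $H^i(M)$ for their derived functors. The category of $U$-modules is braided, and we fix a ribbon structure on the modules which are free of finite rank. Let $\Delta(\lambda)$ and $\nabla(\lambda)$ be the Weyl and dual Weyl modules. We use the following standard facts; see \cite[Ch.~27, 29]{Lus}, \cite{Kan,RH,Woo}, and \cite[Ch.~II.B, II.E]{Jan} for the formalism over a ring.
\begin{enumerate}
\item[(a)] For any $\bA$-module $X$, the group $\Ext^i_U(\Delta(\lambda),\nabla(\eta)\otimes X)$ is $X$ if $i=0$ and $\lambda=\eta$, and is zero otherwise.
\item[(b)] $\nabla(\lambda)\otimes\nabla(\eta)$ has a filtration by dual Weyl modules.
\item[(c)] $\cO$ is spanned by the matrix coefficients $V\otimes V^*$. It is a $U\otimes U$-module, and $\Hom_{U\otimes U}(V\otimes V'^*,\cO)=\Hom_U(V,V')$. Its filtration by the size $|\lambda|$ of highest weights has associated graded module $\bigoplus_{\lambda\in P_+}\nabla(\lambda)\otimes\nabla(\lambda^*)$.
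\item[(d)] A module of finite rank is \emph{tilting} if it has a filtration by Weyl modules and a filtration by dual Weyl modules. For each $\lambda\in P_+$ there is a tilting module $T_\lambda$ with highest weight $\lambda$ of multiplicity one. It comes with maps $\Delta(\lambda)\hookrightarrow T_\lambda\twoheadrightarrow\nabla(\lambda)$, and $T_\lambda/\Delta(\lambda)$ is filtered by Weyl modules.
\end{enumerate}

We call $M$ \emph{good} if it has an exhaustive ascending filtration with layers $\nabla(\lambda)\otimes X_\lambda$, where the $X_\lambda$ are projective over $\bA$. Equivalently, $\Hom_U(\Delta(\lambda),M)$ is projective and $\Ext_U^{>0}(\Delta(\lambda),M)=0$ for all $\lambda$. Direct sums, direct summands and tensor products of good modules are good. If $M$ is good and $X$ is any $\bA$-module, then by (a)
\begin{equation}\label{acyclic}
(M\otimes X)^{\inv}=M^{\inv}\otimes X,\qquad H^{>0}(M\otimes X)=0.
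\end{equation}

\begin{lemma}\label{density}
Let $M$ be good.\\
1. There is a surjection $\mathbf{T}\to M$ with good kernel, where $\mathbf{T}$ is a direct sum of tilting modules.\\
2. Let $\Phi$ be a linear functor from good modules to $\bA$-modules which preserves direct sums and short exact sequences. Then $\int^{T}\Hom_U(T,M)\otimes\Phi(T)\to\Phi(M)$ is an isomorphism, the coend being taken over tilting modules.\\
The same holds for $U^{\otimes j}$, with external tensor products of tilting modules.
\end{lemma}

\begin{proof}
1. Take one copy of $T_\lambda$ for each morphism $T_\lambda\to M$. Since $\Ext^1_U(T_\lambda,-)$ vanishes on good modules, every layer of $M$ is reached, so the map is surjective. Since $\Ext_U^1(T_\lambda/\Delta(\lambda),M)=0$, every morphism $\Delta(\lambda)\to M$ lifts to $\mathbf{T}$. The long exact sequence then shows that the kernel is good.

2. As functors of $M$, both sides preserve direct sums and are right exact on short exact sequences of good modules. They agree on tilting modules, so it suffices to apply the first item twice.
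\end{proof}

\subsection{Algebra $\cL_{g,n}$ and quantum reduction}\label{secLgn}

We put $\cL_{g,n}=\cO^{\otimes m}$, with one factor for each handle. The two actions of $U$ on a factor are assigned to the two feet of the handle, and $U$ acts on $\cL_{g,n}$ by the iterated coproduct in the order of the feet. Thus an element is represented by a color $V_e$ for each handle $e$ and a vector in the tensor product, over the feet, of the modules $V_e$ and $V_e^*$. By (b) and (c), $\cL_{g,n}$ is good.

The product $xy$ has colors $V_e\otimes V'_e$. It is obtained by applying to $x\otimes y$ the braid which brings together the two strands belonging to each foot, those of $x$ passing under those of $y$. We denote this crossing by $c$. After inserting one crossing for each interlaced pair of handles, this is the usual algebra $\cL_{g,n}$, see \cite[Def.~4.2, Th.~4.4]{Fai}.

On weight vectors, $c$ is a unit times the flip, plus terms in which one strand gains a sum of positive roots and the other loses it. We use the convention in which the strand going to the left gains weight, and say that these terms \emph{move weight to the left}. The other convention is obtained by $q\mapsto q^{-1}$.

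\smallskip

The algebra $\cF=\cL_{0,1}$ is a Hopf algebra in the braided category of $U$-modules \cite{Maj}, with counit $\varepsilon$ and antipode $S$. The holonomy around the boundary of $\So_{g,0}$ defines a morphism of algebras $\mu:\cF\to\cL_{g,0}$, the \emph{quantum moment map}. The boundary runs twice through each handle, so for $v\otimes\xi\in V\otimes V^*$,
\begin{equation}\label{moment}
\mu(v\otimes\xi)=v\otimes\cup\otimes\cdots\otimes\cup\otimes\xi\ \in(V\otimes V^*)^{\otimes4g},
\end{equation}
where $\cup\in V^*\otimes V$ is the coevaluation and each handle has color $V\otimes V^*$. In particular $\cL_{g,0}$ is the braided tensor product of $\cL_{g-1,0}$ and $\cL_{1,0}$, and
\begin{equation}\label{momentSplit}
\mu(f)=\mu(f_{(1)})\otimes\mu(f_{(2)}).
\end{equation}
We set
\[
\cQ_g=\cL_{g,0}\otimes_{\cF}\bA=\cL_{g,0}\big/\cL_{g,0}\,\mu(\ker\varepsilon).
\]
The \emph{quantum reduction} over $R$ is $(\cQ_g\otimes R)^{\inv}$ \cite{BBJ,BFR1}. An element $x$ of it defines an endomorphism $a\cdot1\mapsto a\cdot x$ of $\cQ_g\otimes R$ which commutes with $\cL_{g,0}$ and $U$. The product is opposite to the composition of these endomorphisms.

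\section{Holonomy and skein algebras}\label{secHol}

Tilting modules form a ribbon category. For an oriented surface $\Sigma$, let $\cS(\Sigma)$ be the $\bA$-module spanned by the ribbon graphs in $\Sigma\times[0,1]$ colored by this category, modulo isotopy and the local relations given by the Reshetikhin--Turaev functor. The product is by stacking. We put $\cS_R(\Sigma)=\cS(\Sigma)\otimes R$. By \eqref{acyclic}, morphisms of tilting modules commute with base change, so this is the skein algebra of tilting modules over $R$. For $R=\mathbb{C}(q^{1/D})$ it is the skein algebra of \cite{BFR1}. For $\mathrm{SL}_2$, with the ribbon structure of \cite[\S5]{Fai}, it is the Kauffman bracket skein algebra.

Let $\cS(\So_{g,n};T)$ be the skein module of graphs with one endpoint, colored by $T$. The stated skein algebra is
\[
\cS^{\mathrm{s}}_R(\Sigma^{\mathrm{o},\bullet}_{g,n})=\Big(\int^T\cS(\So_{g,n};T)\otimes T\Big)\otimes R.
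\]
In words, a state is a vector in the color of the endpoint, and a coupon can be pushed into the boundary. Put a graph in a position where each handle contains one strand. Its part in the rectangle, read from the endpoint towards the handles, is a morphism from $T$ to the tensor product over the feet. This defines the holonomy $\mathrm{hol}:\cS(\So_{g,n};T)\to\Hom_U(T,\cL_{g,n})$. Evaluating on the state gives a morphism of algebras $\mathrm{hol}^{\mathrm{s}}$.

\begin{theorem}\label{main}
Let $G$ be simple and simply connected, and let $R$ be any commutative $\bA$-algebra.
\begin{enumerate}
\item For all $g,n\geq0$, holonomy gives isomorphisms of algebras
\[
\cS^{\mathrm{s}}_R(\Sigma^{\mathrm{o},\bullet}_{g,n})\cong\cL_{g,n}\otimes R,\qquad\cS_R(\So_{g,n})\cong(\cL_{g,n}\otimes R)^{\inv}.
\]
\item For $g\geq2$, it descends to an isomorphism of algebras $\cS_R(\Sigma_{g,0})\cong(\cQ_g\otimes R)^{\inv}$.
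\item All the algebras above are free $R$-modules and finitely generated $R$-algebras. They are Noetherian if $R$ is Noetherian, and they are domains if $R$ is a domain.
\end{enumerate}
\end{theorem}

We prove the first item now. The third is proved for surfaces with boundary in section \ref{secLead}, and closed surfaces are treated in section \ref{secClosed}.

\begin{proof}[Proof of the first item]
Cutting the handles (excision for skein modules \cite{Coo}) gives
\[
\cS(\So_{g,n};T)=\int^{T_1,\ldots,T_m}\Hom_U\Big(T,\bigotimes_{\text{feet}}T_e^{\pm}\Big),
\]
where $T_e^{\pm}$ is $T_e$ or $T_e^*$. Apply Lemma \ref{density} to the good $U^{\otimes2m}$-module $\cO^{\otimes m}$. Take for $\Phi$ the restriction along the iterated coproduct followed by $\Hom_U(T,-)$, which is exact on good modules by (a) and (b). By (c) and the Yoneda lemma, the coend in the lemma is the one above. Hence $\mathrm{hol}$ is an isomorphism for every $T$.

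For $T=\bA$, this and \eqref{acyclic} give the second isomorphism. The first follows from Lemma \ref{density} for $M=\cL_{g,n}$ and the forgetful functor.
\end{proof}

\begin{lemma}\label{slides}
For every $g$, the skein algebra $\cS(\Sigma_{g,0})$ is the cokernel of the map
\[
(\cL_{g,0}\otimes\ker\varepsilon)^{\inv}\to\cL_{g,0}^{\inv},\qquad x\otimes f\mapsto x\,\mu(f).
\]
\end{lemma}

\begin{proof}
$\cS(\Sigma_{g,0})$ is the quotient of $\cS(\So_{g,0})$ by the relations which slide a strand across the disk. Such a relation takes a graph with two endpoints and equates its closure by an arc around the boundary with its closure by a trivial arc. Under holonomy, these relations are the images of the spaces $(\cL_{g,0}\otimes T\otimes T^*)^{\inv}$ under $x\otimes f\mapsto x\mu(f)-x\varepsilon(f)$. By Lemma \ref{density} these spaces span $(\cL_{g,0}\otimes\cF)^{\inv}$. Finally $\cF=\bA\oplus\ker\varepsilon$.
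\end{proof}

\section{Leading terms in $\cL_{g,n}$}\label{secLead}

Let $\mathcal{R}=\bigoplus_{\lambda}\nabla(\lambda)$, with the Cartan product. Fix a reduced word $(i_1,\ldots,i_N)$ for $w_0$, and let $\beta_1,\ldots,\beta_N$ be the corresponding list of positive roots. The \emph{string} of a nonzero weight vector $v\in\nabla(\lambda)$ is $(\lambda,a)\in P\times\mathbb{N}^N$, where $a_1$ is maximal with $E_{i_1}^{(a_1)}v\neq0$, then $a_2$ is maximal with $E_{i_2}^{(a_2)}E_{i_1}^{(a_1)}v\neq0$, and so on.

We recall the following from \cite{Lit,BZ,Cal}. The elements $b_s$ of the dual canonical basis of $\mathcal{R}$ are indexed by their strings $s$, which are the lattice points of a rational polyhedral cone. The product of divided powers just described sends $b_s$ to the highest weight vector. Hence, over any field, the string of a weight vector is the lexicographically largest $s$ in its expansion. Moreover
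\begin{equation}\label{caldero}
b_sb_t\in\bA^\times b_{s+t}+\sum_{u<s+t}\bA\,b_u
\end{equation}
for the lexicographic order. The weight $\wt(s)=\lambda-\sum a_k\alpha_{i_k}$ is linear in $s$, and the crystal functions $\varepsilon_i(b_s)$ are homogeneous and piecewise linear. The highest and lowest vectors of $\nabla(\lambda)$ have strings
\[
s^+(\lambda)=(\lambda,0),\qquad s^-(\lambda)=\big(\lambda,(\langle\lambda^*,\beta_k^\vee\rangle)_k\big).
\]
We extend these formulas linearly to $\lambda\in P$.

\smallskip

Let $\Gamma_{g,n}$ be the lattice of tuples $s=(s_1,\ldots,s_{2m})$, with $s_h=(\lambda_h,a_h)\in P\times\mathbb{Z}^N$, such that the two feet of each handle have dual colors $\lambda,\lambda^*$. Let $\Lambda_{g,n}$ be the finitely generated monoid of tuples in which every $s_h$ is a string. By (c), $\cL_{g,n}$ has a basis of weight vectors $e_s$, $s\in\Lambda_{g,n}$, which lift the tensors $b_{s_1}\otimes\cdots\otimes b_{s_{2m}}$. We order $\Gamma_{g,n}$ by comparing successively:
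\begin{enumerate}
\item[(i)] the degree $\sum_h|\lambda_h|$;
\item[(ii)] the colors $(\lambda_1,\ldots,\lambda_{2m})$, lexicographically;
\item[(iii)] $|\wt s_{2m}|-|\wt s_1|$;
\item[(iv)] $\sum_hh\,|\wt s_h|$;
\item[(v)] $a_2$, then $a_1$, then $a_{2m}$, then the other $a_h$, lexicographically.
\end{enumerate}
Recall that $|\cdot|$ is a linear form, so this total order is compatible with addition. It is a well-order on $\Lambda_{g,n}$, because only finitely many elements have bounded degree. Criteria (i) and (ii) define a filtration by $U$-submodules, whose associated graded module is
\[
\gr\cL_{g,n}=\bigoplus\nabla(\lambda_1)\otimes\cdots\otimes\nabla(\lambda_{2m}).
\]
For $x\neq0$, the \emph{leading exponent} $\nu(x)$ is the largest $s$ such that $e_s$ occurs in $x$.

\begin{proposition}\label{lead}
We have $e_se_t\in\bA^\times e_{s+t}+\sum_{u<s+t}\bA\,e_u$.
\end{proposition}

\begin{proof}
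We compute in $\gr\cL_{g,n}$, coloring the handles by the modules $T_\lambda$. A morphism $T_\lambda\otimes T_\eta\to\nabla(\lambda+\eta)$ is determined by its value on the highest weight line. So, up to a unit, the product is obtained by applying the braid of \S\ref{secLgn} and then multiplying in $\mathcal{R}$ at each foot. For the same reason, a crossing between two strands of the same foot only contributes a unit.

Every other crossing is a unit times the flip, plus terms which move weight to the left. These terms do not increase (iii) and they decrease (iv). What remains is a unit times $b_{s_1}b_{t_1}\otimes\cdots\otimes b_{s_{2m}}b_{t_{2m}}$, and we conclude by \eqref{caldero}.
\end{proof}

\begin{proposition}\label{leadInv}
$\cL_{g,n}^{\inv}$ has a basis of elements of the form $e_s+(\text{lower terms})$, where $s$ runs over a finitely generated submonoid of $\Lambda_{g,n}$.
\end{proposition}

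\begin{proof}
By \eqref{acyclic}, every invariant of $\gr\cL_{g,n}$ lifts to an invariant. By \cite[\S\S27.2, 27.3]{Lus}, the invariants of $\nabla(\lambda_1)\otimes\cdots\otimes\nabla(\lambda_{2m})$ are spanned by a part of the dual canonical basis of the tensor product. Each element of that basis is $b_{s_1}\otimes\cdots\otimes b_{s_{2m}}$ plus terms in which weight has moved to the left, and these terms are lower.

The invariant ones are those for which the corresponding element of the tensor product crystal is highest of weight $0$. This condition is a finite set of linear equations and weak inequalities in the $\wt(s_h)$ and $\varepsilon_i(b_{s_h})$. So the exponents $s$ which occur are the lattice points of a finite union of rational polyhedral cones. They form a monoid by Proposition \ref{lead}, and Gordan's lemma shows that it is finitely generated.
\end{proof}

\begin{corollary}\label{ring}
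Let $A$ be $\cL_{g,n}\otimes R$ or $\cL_{g,n}^{\inv}\otimes R$. Then $A$ satisfies the third item of Theorem \ref{main}. If $R$ is a Noetherian domain and $M$ is a finitely generated $A$-module, then $M[1/f]$ is free over $R[1/f]$ for some nonzero $f\in R$.
\end{corollary}

\begin{proof}
$A$ has a basis indexed by a finitely generated well-ordered monoid $\Lambda$, and this basis multiplies as in Proposition \ref{lead}. Freeness, finite generation and the domain property follow at once.

For a one-sided ideal $I$, let $J_s\subset R$ be the ideal of leading coefficients of its elements of exponent $s$. The $J_s$ form a graded ideal of the commutative ring $R[\Lambda]$. If $R$ is Noetherian, this ideal is finitely generated, and hence so is $I$. If $R$ is also a domain, invert the leading coefficients of these generators. Then $A/I$ becomes free on the basis elements with $J_s=0$. A general $M$ is an iterated extension of such modules.
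\end{proof}

The same proof, without the braid, shows that $\cO$ is Noetherian. We now turn to the moment map. For $(s,t)\in\Gamma_{0,1}$ with colors $\lambda,\lambda^*$, put
\[
\iota_g(s,t)=\big(s+s^-(\lambda^*),\ \sigma(\lambda),\ldots,\sigma(\lambda),\ s^+(\lambda)+t\big)\in\Gamma_{g,0},
\]
where $\sigma(\lambda)=s^+(\lambda)+s^-(\lambda^*)=\big(\lambda+\lambda^*,(\langle\lambda,\beta_k^\vee\rangle)_k\big)$.

\begin{lemma}\label{leadMoment}
Let $g\geq1$. The map $\iota_g$ is a split injection of lattices, and the order it induces on $\Gamma_{0,1}$ does not depend on $g$. The leading term of $\mu(e_{(s,t)})$ is a unit times $e_{\iota_g(s,t)}$.
\end{lemma}

\begin{proof}
The string at the second foot contains the numbers $\langle\lambda,\alpha_i^\vee\rangle$, which are coordinates on $P$. So $\lambda$, and then $s$ and $t$, are integral linear functions of $\iota_g(s,t)$.

On the image of $\iota_g$, criterion (i) compares $8g|\lambda|$ and (ii) compares $\lambda+\lambda^*$. In case of a tie, (iii) compares $|\wt t|-|\wt s|$. In case of a further tie, (iv) compares $(4g+1)|\wt s|$. Finally (v) compares the numbers $\langle\lambda,\beta_k^\vee\rangle$, then $s$, then $t$. None of these comparisons depends on $g$.

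For the last claim take $V=T_\lambda$ in \eqref{moment}. The image of $\cup$ in $\nabla(\lambda^*)\otimes\nabla(\lambda)$ is a unit times $b_{s^-(\lambda^*)}\otimes b_{s^+(\lambda)}$, plus terms in which weight has moved to the left. Now apply \eqref{caldero} at each foot.
\end{proof}

\section{Closed surfaces}\label{secClosed}

Let $g\geq2$. The theorem will be deduced from two propositions. The first is proved in the appendix, and the second in \S\ref{secFrob} and \S\ref{secDomain}.

\begin{proposition}\label{resolution}
There is a finite exact sequence of $U$-equivariant left $\cF$-modules
\[
0\to\sP_d\to\cdots\to\sP_1\to\sP_0=\cF\overset{\varepsilon}{\to}\bA\to0
\]
in which each $\sP_i$ is a direct summand of $\cF\otimes\mathbf{T}_i$, with $\mathbf{T}_i$ a direct sum of tilting modules. One can take $\sP_1=\cF\otimes\mathbf{T}_1$, where $\mathbf{T}_1\to\ker\varepsilon$ is surjective with good kernel.
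\end{proposition}

\begin{proposition}\label{finiteField}
Let $k=\overline{\mathbb{F}}_p$, with any structure of $\bA$-algebra.\\
1. $\Tor_i^{\cF\otimes k}(\cL_{g,0}\otimes k,k)=0$ for $i>0$.\\
2. $(\cQ_g\otimes k)^{\inv}$ is a domain.
\end{proposition}

\begin{proof}[End of the proof of Theorem \ref{main}]
Write $\cS_R=\cS_R(\Sigma_{g,0})$. It is a quotient of $\cL_{g,0}^{\inv}\otimes R$, so it is finitely generated, and Noetherian if $R$ is. Let $\sC=\cL_{g,0}\otimes_{\cF}\sP$. This is a finite complex of good modules.

\smallskip

\emph{Exactness.} We claim that $H_i(\sC\otimes X)=0$ for all $i>0$ and all $\bA$-modules $X$. If not, there is a counterexample $X=\bA/\mathfrak{p}$ with $\mathfrak{p}$ prime, and we take $\mathfrak{p}$ as large as possible. The residue fields of maximal ideals are finite, so $\mathfrak{p}$ is not a maximal ideal, by Proposition \ref{finiteField}.

Let $M=H_i(\sC\otimes X)=\Tor_i^{\cF}(\cL_{g,0}\otimes X,\bA)$. It is a finitely generated module over $\cL_{g,0}\otimes X$, by Corollary \ref{ring}. The claim holds for $X/fX$ whenever $f\neq0$, so $M$ is a divisible $X$-module. For some $f\neq0$, the module $M[1/f]$ is also free over $X[1/f]$. This ring is not a field, since $\bA$ is a Jacobson ring. Hence $M[1/f]=0$, a power of $f$ kills $M$, and $M=0$ by divisibility. This proves the claim.

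\smallskip

\emph{The isomorphism.} By the claim and \eqref{acyclic}, $\sC\otimes X$ is a finite resolution of $\cQ_g\otimes X$ by modules without higher cohomology. It therefore stays exact after taking invariants, and $\sC^{\inv}\otimes X$ is a resolution of $(\cQ_g\otimes X)^{\inv}$. By the choice of $\sP_1$ and Lemma \ref{slides}, we have $H_0(\sC^{\inv})=\cS_{\bA}$. Taking $X=R$ proves the second item. Since $\sC^{\inv}$ consists of projective $\bA$-modules, we also get $\Tor_1^{\bA}(\cS_{\bA},X)=0$ for all $X$. So $\cS_{\bA}$ is flat.

\smallskip

\emph{Zero divisors.} Let $R$ be a domain and let $x,y\in\cS_R$ be nonzero. By flatness we may assume that $R$ is finitely generated, and we may invert a nonzero element of $R$. By Corollary \ref{ring} we may thus assume that $\cS_R$ is free. Choose a maximal ideal of $R$ which avoids a nonzero coordinate of $x$ and a nonzero coordinate of $y$. Its residue field is finite. By the second item and Proposition \ref{finiteField}, $xy$ is nonzero modulo this ideal. The same specialization shows that $\cS_R\neq0$.

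\smallskip

\emph{Freeness.} We adapt an argument of Raynaud--Gruson, using these facts from \cite{RG} (see also \cite{Sta}). Projectivity descends along faithfully flat maps. A countably generated flat Mittag-Leffler module is projective, and a pure submodule of a Mittag-Leffler module is Mittag-Leffler. Over an $f$-adically complete Noetherian ring, if $M$ is flat and $M/fM$ is projective over the quotient by $f$, then the completion $\widehat M$ is flat and Mittag-Leffler.

We show by Noetherian induction that $\cS_R$ is projective for every quotient $R\neq0$ of $\bA$. There is $f\neq0$ in $R$ such that $\cS_{R[1/f]}$ is free: take $f$ nilpotent if $R$ is not reduced, and otherwise use Corollary \ref{ring} on an irreducible open set. Let $\widehat R$ be the $f$-adic completion of $R$. The map $R\to R[1/f]\times\widehat R$ is faithfully flat, so it suffices to prove that $M=\cS_{\widehat R}$ is projective. By induction $M/fM$ is projective, so $\widehat M$ is flat and Mittag-Leffler.

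Let $\mathfrak{p}$ be a prime of $\widehat R$. Then $A=M/\mathfrak{p}M$ is a Noetherian domain, by what we have proved. The central element $f$ is not invertible in $A$, because it lies in every maximal ideal of $\widehat R$ and the skein algebra over a field is nonzero. It follows that $\bigcap_jf^jA=0$. Indeed, if $0\neq x=f^jx_j$ for all $j$, the ascending chain $Ax_j$ stabilizes, which forces $f$ to be invertible. So $M\to\widehat M$ is injective modulo every prime. Both modules are flat, so by d\'evissage this map is pure, and $M$ is projective.

Thus $\cS_{\bA}$ is projective. It has infinite rank, since for $R=\mathbb{C}$ and $q^{1/D}=1$ it becomes the coordinate ring of the character variety. By \cite{Bas} it is free.
\end{proof}

\subsection{The moment map at a root of unity}\label{secFrob}

In this subsection and the next, all algebras and modules are specialized to an algebraically closed field $k$ in which $q$ is a root of unity. We omit $k$ from the notation.

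Let $l_i$ be the order of $q^{(\alpha_i,\alpha_i)}$, and let $G^*$ be the split adjoint group over $k$ with simple roots $l_i\alpha_i$. It is simple, with the same Weyl group and the same dimension $\delta$ as $G$. We use the quantum Frobenius functor \cite[Ch.~35]{Lus} in the form of \cite{Neg}. This is a braided tensor embedding $\Fr$ of the $G^*$-modules into the $U$-modules, whose image has trivial double braiding with every module. It does not change the underlying weight spaces, and its tensor structure is a bicharacter on weights. Up to roots of unity depending on weights, $E_i^{(a)}$ acts as the $(a/l_i)$-th divided power of the Chevalley generator if $l_i$ divides $a$, and as $0$ otherwise. The same holds for $F_i^{(a)}$.

In \cite{Neg} this is proved for roots of unity of every order in characteristic zero. The formulas and the $R$-matrix have coefficients in a ring of cyclotomic integers. So the statement in characteristic $p$ follows by lifting $q^{1/D}$ to a complex root of unity of the same order. The ribbon twist is trivial on the image, since $q^{(\lambda,\lambda+2\rho)}=1$ on the span of the $l_i\alpha_i$.

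\smallskip

Let $Z_{g,n}\subset\cL_{g,n}$ be the subalgebra spanned by the elements whose colors are in the image of $\Fr$, and put $Z=Z_{0,1}$. The constructions of \S\ref{secLgn} are functorial. So $Z_{g,n}$ is the image under $\Fr$ of $k[(G^*)^m]$, and $\mu:Z\to Z_{g,0}$ comes from the product of commutators $(G^*)^{2g}\to G^*$. As crossings with these colors can be changed, we have $xz=q^{(\gamma,\eta)}zx$ for $x\in\cL_{g,n}$ of weight $\gamma$ and $z\in Z_{g,n}$ of weight $\eta$. This factor is a sign.

To remove it, define a bicharacter on the root lattice by $\kappa(\alpha_i,\alpha_j)=q^{(\alpha_i,\alpha_j)}$ for $i<j$ and $\kappa(\alpha_i,\alpha_j)=1$ for $i\geq j$. Then $\kappa(\gamma,\eta)\kappa(\eta,\gamma)^{-1}=q^{(\gamma,\eta)}$ for $\gamma,\eta$ as above. \emph{Until the end of this subsection, all products of weight vectors are twisted by $\kappa$.} This changes neither the homological algebra of graded modules nor the vanishing of products of weight vectors. Now $Z_{g,n}$ is central. It is the twist of $k[(G^*)^m]$ by a symmetric bicharacter, so a rescaling of weight spaces identifies it with $k[(G^*)^m]$, compatibly with $\mu$.

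\begin{lemma}\label{finiteProj}
$\cL_{g,n}$ is a finitely generated projective $Z_{g,n}$-module.
\end{lemma}

\begin{proof}
Let $\nabla^*(\lambda)$ be a dual Weyl module of $G^*$. The strings of the submodule $\Fr\nabla^*(\lambda)\subset\nabla(\lambda)$ are obtained from the strings of $G^*$ by $a_k\mapsto l_{i_k}a_k$. So the rescaled string polytope of $G^*$ lies in that of $G$. By Weyl's dimension formula, for regular $\lambda$ both have volume $\prod_k\langle\lambda,\beta_k^\vee\rangle$ divided by the product of the heights of the positive coroots. This last product is the product of the factorials of the exponents, so it is the same for both groups. Hence the two cones coincide.

By (c), it follows that the leading exponents of $Z_{g,n}$ form a monoid $\Lambda^*$ which is the intersection of $\Lambda_{g,n}$ with a sublattice of finite index. By Gordan's lemma, $\Lambda_{g,n}$ is a finite union of translates of $\Lambda^*$. So $\cL_{g,n}$ is finite over $Z_{g,n}$.

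Consider the associated graded objects for the total order. That of $Z_{g,n}$ is $k[\Lambda^*]$. That of $\cL_{g,n}$ is isomorphic to $k[\Lambda_{g,n}]$ as a $k[\Lambda^*]$-module, as one sees by rescaling the basis in each coset of the sublattice. By Hochster's theorem on normal affine monoids \cite{Hoc}, this module is Cohen--Macaulay of dimension $m\delta$. A graded free resolution of it, over the polynomial ring on generators of $\Lambda^*$, lifts to a resolution of $\cL_{g,n}$. Hence $\cL_{g,n}$ is a maximal Cohen--Macaulay module over the regular ring $Z_{g,n}$, so it is projective.
\end{proof}

From now on $k=\overline{\mathbb{F}}_p$. Let $X\subset(G^*)^{2g}$ be the fiber over $1$ of the product of commutators. The next lemma uses the counting method of Liebeck--Shalev \cite{LiS2}.

\begin{lemma}\label{classical}
Every irreducible component of $X$ has codimension $\delta$ and dominates the last two factors $(G^*)^2$.
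\end{lemma}

\begin{proof}
Let $Y\subset(G^*)^2$ be closed and let $X_Y$ be its preimage in $X$. Let $\mathbb{F}$ be a large finite field of definition and $\mathbb{G}=G^*(\mathbb{F})$. By Frobenius' formula, the number of ways to write $z\in\mathbb{G}$ as a product of $h$ commutators is
\[
|\mathbb{G}|^{2h-1}\big(u(z)+v_h(z)\big),\qquad u=\sum_{\chi(1)=1}\chi,\qquad v_h=\sum_{\chi(1)>1}\chi(1)^{1-2h}\chi.
\]
The simple derived subgroup of $\mathbb{G}$ has index at most some constant $C$, so $u$ is bounded by $C$. For finite simple groups of a fixed Lie type, $\sum_{\chi\neq1}\chi(1)^{-2}$ tends to $0$ as the field grows \cite[Th.~1.1]{LiS1}. By Clifford theory, the normalized $L^2$-norm of $v_h$ therefore tends to $0$ for every $h\geq1$. The Cauchy--Schwarz inequality gives
\begin{align*}
\#X_Y(\mathbb{F})&\leq C\,|\mathbb{G}|^{2g-3}\,\#Y(\mathbb{F})+|\mathbb{G}|^{2g-1}\,\|u+v_1\|\,\|v_{g-1}\|\\
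&=C\,|\mathbb{G}|^{2g-3}\,\#Y(\mathbb{F})+o\big(|\mathbb{G}|^{2g-1}\big).
\end{align*}
By the Lang--Weil estimates, $\dim X_Y\leq(2g-1)\delta$, with strict inequality if $Y\neq(G^*)^2$. On the other hand, every component of the fiber $X$ has dimension at least $(2g-1)\delta$.
\end{proof}

\begin{lemma}\label{flat}
The first item of Proposition \ref{finiteField} holds. Moreover, every nonzero weight vector of the subalgebra $Z_{1,0}$ associated to the last two handles acts injectively on $\cQ_g$.
\end{lemma}

\begin{proof}
Let $Z^+=Z\cap\ker\varepsilon$ and $\overline{\cF}=\cF/Z^+\cF$. Before twisting, $\overline{\cF}$ is a finite dimensional braided Hopf algebra. Its dual is thus a free module of rank one \cite{Tak}, so it is self-injective. Locally $Z^+$ is generated by a regular sequence of length $\delta$, which is regular on $\cF$ by Lemma \ref{finiteProj}. Hence
\[
\Ext^i_{\cF}(k,\cF)\cong\Ext^{i-\delta}_{\overline{\cF}}(k,\overline{\cF})=0\qquad\text{for }i\neq\delta.
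\]
The $\cF$-module $k$ has finite projective dimension by Proposition \ref{resolution}, so this dimension is $\delta$.

Take a resolution of $k$ of length $\delta$ by finitely generated projective $\cF$-modules, and apply $\cL_{g,0}\otimes_{\cF}-$. We get a complex of length $\delta$ of finitely generated projective $Z_{g,0}$-modules. Its homology is killed by $\mu(Z^+)$, so it is supported on $X$, which has codimension $\delta$. By the acyclicity lemma \cite{PeS}, the complex is exact in positive degrees.

Consequently $\cQ_g$ has projective dimension at most $\delta$ over $Z_{g,0}$. Its associated primes then have height at most $\delta$, so they are generic points of $X$. By Lemma \ref{classical} they contain no nonzero element of $Z_{1,0}$.
\end{proof}

\subsection{Cutting along a separating curve}\label{secDomain}

We return to the untwisted products. Put $\cL'=\cL_{g-1,0}$ and $\cL''=\cL_{1,0}$. By Lemma \ref{leadMoment}, the moment maps embed $\cF$ in both algebras.

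\begin{lemma}\label{gluing}
There is an isomorphism $\cQ_g\cong\cL'\otimes_{\cF}\cL''$ under which the elements of $\cQ_g^{\inv}$ act by endomorphisms of $(\cL',\cL'')$-bimodules. The right $\cL''$-module $\cQ_g$ is torsion-free.
\end{lemma}

\begin{proof}
Let $\cL''^{\,\mathrm{op}}$ be $\cL''$ with its product composed with $c^{-1}$. Let $M$ be an equivariant left $\cL_{g,0}$-module. Composing the action with $c^{-1}:M\otimes\cL''\to\cL''\otimes M$ gives a right action of $\cL''^{\,\mathrm{op}}$, which commutes with the left action of $\cL'$. This construction is functorial in $M$, and it turns $\cL_{g,0}$ into the free bimodule on $1$.

Since $\mu(\ker\varepsilon)$ is a $U$-submodule, the left ideal and the sub-bimodule which it generates coincide. By \eqref{momentSplit}, $\cQ_g$ is therefore the bimodule with one generator $1$ and the relations $\mu(f_{(1)})\cdot1\cdot\mu(f_{(2)})=\varepsilon(f)1$. By the antipode axiom these are equivalent to
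\[
\mu(f)\cdot1=1\cdot\mu(S^{-1}f).
\]

Now rotate $\So_{1,0}\times[0,1]$ by the half-turn which exchanges left and right and reverses heights, and undo the rotation near the endpoints by a half twist. This diffeomorphism preserves the orientation. By the first item of Theorem \ref{main}, it induces a $U$-linear automorphism $\phi$ of $\cL''$. It reverses the stacking order, and the half twist makes the strands of the two factors cross once. So, for one of the two directions of the half twist, $\phi$ is an isomorphism of algebras $\cL''\to\cL''^{\,\mathrm{op}}$. The diffeomorphism preserves a collar of the boundary. On this annulus it reverses the arc and adds a crossing and a twist, which is the diagram of $S^{-1}$ (compare \cite[Prop.~3.3]{Fai}). Thus $\phi\circ\mu=\mu\circ S^{-1}$, and the first claim follows.

Suppose that $y\cdot b=0$ with $y\in\cQ_g$ and $b\in\cL''^{\,\mathrm{op}}$ both nonzero. Taking top components for a total order on weights, we may assume that both are weight vectors. The domain $\cL''^{\,\mathrm{op}}$ is finite over $Z_{1,0}$, which is central after twisting. So $b$ has a right multiple $z$ which is a nonzero weight vector of $Z_{1,0}$. Then $zy=\pm\,y\cdot z=0$, contrary to Lemma \ref{flat}.
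\end{proof}

To define leading exponents on this tensor product, we need a basis of $\cL'$ over the fractions of $\cF$ which is compatible with $\nu$. Such a basis does not exist for formal reasons, and we obtain it by counting. Let $\Gamma_0=\iota_{g-1}(\Gamma_{0,1})$. By Lemma \ref{leadMoment}, the leading exponents of $\cF\subset\cL'$ lie in $\Gamma_0$.

\begin{lemma}\label{separated}
Let $V\subset\cL'$ be a finite dimensional $U$-submodule and let $M=V\cF$. The rank $r$ of the right $\cF$-module $M$ is equal to the number $r'$ of cosets of $\Gamma_0$ which contain a leading exponent of $M$.
\end{lemma}

\begin{proof}
Elements whose leading exponents lie in distinct cosets are independent over $\cF$, so $r'\leq r$. For the converse, let $M(d,j)$ be the largest $U$-submodule of $M$ whose elements have degree at most $8(g-1)j$ and whose weights $\eta$ all satisfy $|\eta|\leq d$. Define $\cF(d,j)$ in the same way. Let $L_\eta$ be the complex simple $G$-module of highest weight $\eta$, with weight spaces $L_\eta[\gamma]$, and put
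\[
p(j)=\#\{\lambda\in P_+:|\lambda|\leq j\},\qquad h_\gamma(d)=\sum_{\eta\in P_+,\,|\eta|\leq d}\dim L_\eta\cdot\dim L_\eta[\gamma].
\]
We estimate $\dim M(d,j)$ for fixed $d$ as $j\to\infty$. Below, $C$ denotes constants independent of $d$ and $j$.

\smallskip

\emph{Lower bound.} $V$ contains $r$ independent elements, and $V\cF(d-C,j-C)\subset M(d,j)$. By (b) and (c),
\[
\dim\cF(d,j)=\sum_{|\eta|\leq d}\ \sum_{|\lambda|\leq j}\dim L_\eta\cdot[L_\lambda\otimes L_{\lambda^*}:L_\eta].
\]
This multiplicity is at most $\dim L_\eta[0]$, with equality when $\lambda$ is far from the walls. Hence
\[
\dim M(d,j)\geq\big(r\,h_0(d-C)+o(1)\big)\,p(j).
\]

\emph{Upper bound.} Let $\pi$ be the projection of $\gr\cL'$ onto the tensors whose first factor is lowest and whose last factor is highest. Then $\pi$ does not vanish on any nonzero $U$-submodule. Indeed, every nonzero weight vector of $\nabla(\lambda)$ is sent to the lowest vector by an element of $U^-$. Applying this to the lowest weights occurring in the first factor, we find an element of the submodule with a nonzero component whose first factor is lowest. The projection to this component commutes with $U^+$ up to units. So we can then use $U^+$ in the same way to make the last factor highest.

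Let $M'=\gr M(d,j)$. By what precedes, $\Hom_U(\Delta(\eta),M')$ embeds in the space of weight-preserving linear maps $\Delta(\eta)\to\pi M'$. Filtering $M'$ by highest weights gives
\[
\dim M'\leq\sum_{|\eta|\leq d}\dim L_\eta\cdot\dim\Hom_U(\Delta(\eta),M')\leq\sum_\gamma h_\gamma(d)\dim(\pi M')[\gamma].
\]
Call an exponent \emph{extremal} if its first entry is of the form $s^-(\cdot)$ and its last entry is of the form $s^+(\cdot)$. By criterion (iii), if $x\in M'$ has fixed colors and $\pi x\neq0$, then $x$ and $\pi x$ have the same leading exponent. So $\dim(\pi M')[\gamma]$ is at most the number of extremal leading exponents of $M$ of weight $\gamma$ and degree at most $8(g-1)j$.

Two extremal exponents in the same coset differ by $\iota_{g-1}(s^-(\lambda),s^+(\lambda^*))$ for some $\lambda\in P$, and this element has weight $0$. In each of the at most $r'$ cosets which contain an extremal leading exponent of $M$, fix one, and call its weight $\gamma_a$. The others are then indexed by $\lambda$. The bound on the degree gives $|\lambda|\leq j+C$. The string at the second foot is nonnegative, which gives $\langle\lambda,\alpha_i^\vee\rangle\geq-C$. There are at most $(1+o(1))\,p(j)$ such $\lambda$. Hence
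\[
\dim M(d,j)\leq\Big(\sum_ah_{\gamma_a}(d)+o(1)\Big)\,p(j).
\]

\emph{Comparison.} The number $h_\gamma(d)$ is the dimension of the space of regular functions on $G(\mathbb{C})$ of right weight $\gamma$ and Peter--Weyl degree at most $d$. Multiplication by a fixed nonzero function of weight $-\gamma$ shows that $h_\gamma(d)\leq h_0(d+C)$. The two bounds now give $r\,h_0(d-C)\leq r'\,h_0(d+C)$ for all $d$. Since $h_0$ grows polynomially, $r\leq r'$.
\end{proof}

\begin{proof}[Proof of the second item of Proposition \ref{finiteField}]
Let $K,K',K''$ be the division rings of fractions of the Noetherian domains $\cF,\cL',\cL''$. By Proposition \ref{lead}, $\nu$ extends to valuations of $K'$ and $K''$.

Let $\Gamma$ be the amalgamated sum of $\Gamma_{g-1,0}$ and $\Gamma_{1,0}$ along $\Gamma_{0,1}$. By Lemma \ref{leadMoment} it is torsion-free, the two orders agree on $\Gamma_{0,1}$, and the two valuations agree on $K$. If a nonnegative element of $\Gamma_{g-1,0}$ and a nonnegative element of $\Gamma_{1,0}$ have sum $0$ in $\Gamma$, then both lie in $\Gamma_{0,1}$, so both vanish. The two orders thus generate a partial order on $\Gamma$. We extend it to a total order compatible with addition.

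Apply Lemma \ref{separated} to an exhausting sequence of submodules $V$. We get elements $x_a\in\cL'$ which form a $K$-basis of $\cL'\otimes_{\cF}K$ and whose leading exponents lie in distinct cosets of $\Gamma_0$. By Lemma \ref{gluing},
\[
\cQ_g\ \subset\ E=\cL'\otimes_{\cF}K''=\bigoplus_ax_a\otimes K''.
\]
For $z=\sum x_a\otimes y_a\neq0$, with zero terms omitted, the elements $\nu(x_a)+\nu(y_a)$ of $\Gamma$ are distinct. Let $\nu(z)$ be the largest. Then $\nu(z+z')\leq\max(\nu(z),\nu(z'))$, with equality if $\nu(z)\neq\nu(z')$. Expanding $x$ in the basis $(x_a)$ shows that $x\otimes y\neq0$ and $\nu(x\otimes y)=\nu(x)+\nu(y)$, for all nonzero $x\in\cL'$ and $y\in K''$. In particular $1\otimes1\neq0$.

Let $\psi$ be a nonzero bimodule endomorphism of $\cQ_g$, and write $\psi(1\otimes1)=\sum x_a\otimes y_a\neq0$. It extends $K''$-linearly to $E$. For $w=\sum x_b\otimes y'_b\neq0$ we have
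\[
\psi(w)=\sum_{a,b}x_bx_a\otimes y_ay'_b.
\]
The term of index $(a,b)$ has value $\nu(x_a\otimes y_a)+\nu(x_b\otimes y'_b)$. Exactly one of these values is maximal, so $\psi(w)\neq0$. Thus every nonzero bimodule endomorphism of $\cQ_g$ is injective, and $\cQ_g^{\inv}$ is a domain by Lemma \ref{gluing}.
\end{proof}

\section{Remarks on roots of unity and on the torus}\label{secRem}

Theorem \ref{main} gives the following extension of the unicity theorem of \cite{FKL}; compare \cite{Div}.

\begin{corollary}
Let $k$ be an algebraically closed field in which $q$ is a root of unity, of any order. Let $\Sigma$ be $\So_{g,n}$, or $\Sigma_{g,0}$ with $g\geq2$. Then $\cS_k(\Sigma)$ is a finite module over its center. Every point of a dense open subset of the maximal spectrum of the center is the central character of exactly one irreducible representation.
\end{corollary}

\begin{proof}
Let $M$ be the largest submodule of $\cL_{g,n}\otimes k$ lying in the image of $\Fr$. It is a $G^*$-equivariant $Z_{g,n}$-module, finitely generated by Lemma \ref{finiteProj}. Since $G^*$ is reductive, $\cS_k(\So_{g,n})=M^{G^*}$ is finite over the central subalgebra $Z_{g,n}^{G^*}$. Finiteness over the center passes to the quotient $\cS_k(\Sigma_{g,0})$. The last claim holds for every finitely generated prime algebra which is finite over its center \cite{FKL}.
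\end{proof}

For the closed torus we only obtain part of Theorem \ref{main}. The algebra $\cS_R(\Sigma_{1,0})$ is finitely generated, and Noetherian if $R$ is. Lemma \ref{slides} and Proposition \ref{resolution} also give the holonomy isomorphism in a derived form: $\cS_R(\Sigma_{1,0})$ is the zeroth hypercohomology of $U$ with coefficients in $\cL_{1,0}\otimes^{\mathbf{L}}_{\cF}R$. However, the commuting variety has codimension less than $\dim G$, so Lemma \ref{classical} fails for $g=1$. We do not prove freeness, the domain property, or the underived isomorphism in that case.

\appendix
\section{Appendix: Proof of Proposition \ref{resolution}}

We work over $\bA$ again. The idea is to pass to the Borel subgroup in two steps. The first is a categorical form of the Pittie--Steinberg theorem \cite{Ste}, and it uses that $G$ is simply connected.

Let $\cB$ be the quotient Hopf algebra of $\cO$ which corresponds to the negative Borel subalgebra. Its right comodules are called $B$-modules, and $\bA_\lambda$ is the one of rank one and weight $\lambda$. Let $\sD_i$ be the derived functor of induction to the $i$-th minimal parabolic, followed by restriction to $B$ \cite{APW}. It has cohomological dimension $1$, it preserves finite generation over $\bA$, and it comes with a natural map $\sD_iM\to M$. It commutes with direct limits, and with tensoring on either side by $\bA$-flat modules of the parabolic.

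We use the quantum Demazure theorem \cite{RH,Woo}, which rests on Kashiwara's description of Demazure crystals \cite{Kas}. If $\lambda$ is dominant and $w=s_{j_1}\cdots s_{j_l}$ is reduced, then $\sD_{j_1}\cdots\sD_{j_l}\bA_\lambda$ is concentrated in degree $0$. There it is an $\bA$-free quotient of $\nabla(\lambda)$ which depends only on $w$, and which is $\nabla(\lambda)$ for $w=w_0$.

As a $B$-module, $\cB$ is the direct sum over $\eta\in P$ of the limits $\varinjlim_\lambda\bA_{\lambda+\eta}\otimes\nabla(\lambda^*)$. Therefore
\[
\cO_w=\sD_{j_1}\cdots\sD_{j_l}\cB
\]
is a quotient of $\cO$ which depends only on $w$, and $\cO_{w_0}=\cO$. Using cofree resolutions, it follows that $\sD_{w_0}=\sD_{i_1}\cdots\sD_{i_N}$ is the derived induction from $B$ to $U$. In particular $\Ext^*_B=\Ext^*_U$ on $U$-modules.

\smallskip

Let $\mathcal{E}$ be the category of $\cB$-bicomodules with a compatible right action of $\cO$. We apply $\sD_i$ and $\bA_\lambda\otimes-$ to the right coaction. They act on $D^b(\mathcal{E})$, and $\sD_i$ can be computed with the cofree resolutions built from $M\to\cB\otimes M$.

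Let $\mathcal{P}\subset D^b(\mathcal{E})$ be the thick subcategory generated by the objects $\chi\otimes\cO$, with $\chi$ a bicomodule of rank one. Since $\bA$ is regular, filtering by weights shows that $\mathcal{P}$ contains $V\otimes\cO$ for every bicomodule $V$ which is finitely generated over $\bA$. As $\sD_i(V\otimes\cO)=\sD_i(V)\otimes\cO$, the subcategory $\mathcal{P}$ is stable under $\sD_i$ and under $\bA_\lambda\otimes-$. Because $\cO$ is Noetherian, the same identity shows that $\sD_i$ preserves the complexes whose cohomology is finitely generated over $\cO$.

\begin{lemma}\label{borel}
$\cO_w\in\mathcal{P}$ for all $w$. In particular $\cB\in\mathcal{P}$.
\end{lemma}

\begin{proof}
If $\langle\lambda,\alpha_i^\vee\rangle=1$, there is an exact triangle
\begin{equation}\label{triangle}
\bA_{\lambda-\alpha_i}\otimes\sD_iM\longrightarrow\sD_i(\bA_\lambda\otimes M)\longrightarrow\bA_\lambda\otimes M.
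\end{equation}
Indeed, $V=\sD_i\bA_\lambda$ is an extension of $\bA_\lambda$ by $\bA_{\lambda-\alpha_i}$. The first map is the restriction of $V\otimes\sD_iM=\sD_i(V\otimes M)\to\sD_i(\bA_\lambda\otimes M)$. For $M=\bA_\eta$ with $\eta$ dominant, it is multiplication by one of the two generators of the quantum plane, and \eqref{triangle} is a short exact sequence. By tensoring and passing to the limit, it is a short exact sequence for every cofree $M$. This gives the triangle in general.

We argue by descending induction on the length of $w$, starting from $\cO_{w_0}=\cO$. Let
\[
\lambda=\sum_{s_iw>w}\omega_i,\qquad M=\bA_\lambda\otimes\cO_w.
\]
If $s_iw<w$, both factors of $M$ are modules of the $i$-th parabolic, so $\sD_iM\to M$ is an isomorphism. If $s_iw>w$, its cone is a shift of $\bA_{\lambda-\alpha_i}\otimes\cO_{s_iw}$ by \eqref{triangle}. So the cone lies in $\mathcal{P}$ for every $i$. Since $\mathcal{P}$ is stable under all the $\sD_i$, the cone of $\sD_{w_0}M\to M$ lies in $\mathcal{P}$ too.

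On the cohomology objects of $\sD_{w_0}M$, the right coaction extends to $\cO$. They are thus finitely generated Hopf modules. By the fundamental theorem of Hopf modules, they have the form $V\otimes\cO$ with $V$ finitely generated. Hence $\sD_{w_0}M\in\mathcal{P}$, and so $M$ and $\cO_w$ lie in $\mathcal{P}$.
\end{proof}

An equivariant $\cF$-module is the same as a $U$-module with a half-braiding, that is, a Yetter--Drinfeld module over $\cO$ \cite{Maj}. This equivalence preserves the underlying $U$-module. So it sends $\cF\otimes V$ to the free Yetter--Drinfeld module $V\boxtimes\cO$ of Bichon \cite{Bic}, who constructed an explicit resolution of this kind for $\mathrm{SL}_2$.

We use the relative version. Let $\mathcal{Y}$ be the category of right $\cO$-modules with a right $\cB$-coaction such that
\[
(ya)_{(0)}\otimes(ya)_{(1)}=y_{(0)}a_{(2)}\otimes S(a_{(1)})\,y_{(1)}\,a_{(3)},
\]
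where $S$ is now the antipode of $\cO$ and the last factor is computed in $\cB$. For a $B$-module $V$, this formula defines an object $V\boxtimes\cO$ on $V\otimes\cO$, and a quotient $V\boxtimes\cB$. By adjunction, $\Ext^*_{\mathcal{Y}}(V\boxtimes\cO,Y)=\Ext^*_B(V,Y)$.

\begin{lemma}\label{point}
The trivial object $\bA$ lies in the thick subcategory of $D^b(\mathcal{Y})$ generated by the objects $\bA_\eta\boxtimes\cO$.
\end{lemma}

\begin{proof}
The adjoint coaction $y\mapsto y_{(0)}\otimes S(y_{(-1)})y_{(1)}$ defines an exact functor $\mathcal{E}\to\mathcal{Y}$. It sends $\chi\otimes\cO$ to some $\bA_\eta\boxtimes\cO$, and it sends $\bA_\eta\otimes\cB$ to $\bA_\eta\boxtimes\cB$. By Lemma \ref{borel}, the thick subcategory in question contains all the $\bA_\eta\boxtimes\cB$. Hence it contains $V\boxtimes\cB$ for every $B$-module $V$ which is free of finite rank.

The algebra $\cB$ is graded by its adjoint weights, which are sums of positive roots. Its part of degree $0$ is the span $\bA[P]$ of the group-like elements. It is an iterated Ore extension of $\bA[P]$, by the integral Levendorskii--Soibelman relations for the dual PBW basis \cite[\S4]{Kim}. So it is Noetherian of finite global dimension.

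Every finitely generated $B$-module is a quotient of a finite sum of truncated Verma modules. We can therefore resolve $\bA$ by objects $V\boxtimes\cB$ as above. Some syzygy $Y$ is then a finitely generated graded projective $\cB$-module, and it remains to treat such a $Y$.

As a graded $\cB$-module, $Y$ is induced from the projective $\bA[P]$-module $Y/Y\cB_{>0}$, which has finitely many weights. Let $\eta$ be a minimal one. Then $Y[\eta]$ is a $B$-submodule, and $Y[\eta]\otimes_{\bA[P]}\cB$ is a subobject of $Y$ with $\cB$-projective quotient. Left multiplication by $\bA[P]$ acts on $\bA_\eta\boxtimes\cB$ by endomorphisms in $\mathcal{Y}$. So this subobject is a direct summand of a finite sum of copies of $\bA_\eta\boxtimes\cB$. We conclude by induction on the number of weights of $Y/Y\cB_{>0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resolution}]
Put $Y_0=\bA$, $\sP_0=\cF$ and $Y_1=\ker\varepsilon$. Given a good equivariant $\cF$-module $Y_i$ with $i\geq1$, choose $\mathbf{T}_i\to Y_i$ as in Lemma \ref{density}, and let $Y_{i+1}$ be the kernel of $\sP_i=\cF\otimes\mathbf{T}_i\to Y_i$. Every morphism $\Delta(\lambda)\to Y_i$ lifts to $\sP_i$, so $Y_{i+1}$ is good. We view all these modules as objects of $\mathcal{Y}$.

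Let $Y$ be any good equivariant $\cF$-module. Then
\[
\Ext^i_{\mathcal{Y}}(\bA_\eta\boxtimes\cO,Y)=\Ext^i_B(\bA_\eta,Y)=H^i(Y\otimes\sD_{w_0}\bA_{-\eta}).
\]
The complex $\sD_{w_0}\bA_{-\eta}$ has bounded, finitely generated cohomology. By induction on highest weights it lies in the thick subcategory generated by the dual Weyl modules. So by \eqref{acyclic} the group above vanishes for $i$ larger than a bound which depends on $\eta$ but not on $Y$. Only finitely many $\eta$ are needed in Lemma \ref{point}. Hence there is $d\geq2$ such that $\Ext^{d+1}_{\mathcal{Y}}(\bA,Y)=0$ for all such $Y$.

On the other hand, $\Ext^{>0}_{\mathcal{Y}}(\sP_i,Y)=\Ext^{>0}_U(\mathbf{T}_i,Y)=0$, where $\mathbf{T}_0=\bA$. Dimension shifting gives
\[
\Ext^1_{\mathcal{Y}}(Y_d,Y_{d+1})=\Ext^{d+1}_{\mathcal{Y}}(\bA,Y_{d+1})=0.
\]
So $\sP_d\to Y_d$ splits in $\mathcal{Y}$. A $B$-linear map between $U$-modules is $U$-linear, so this is a splitting of equivariant $\cF$-modules. Replacing $\sP_d$ by its direct summand $Y_d$ gives the required resolution.
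\end{proof}

\end{document}
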